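# Exact spin dynamics of the 1/r Hubbard chain below the Mott gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spin response of the half-filled Hubbard chain with $1/r$ hopping, which becomes a Mott insulator when the repulsion $U$ exceeds the bandwidth $W$. We first label its states by $\mathrm{su}(2|2)$ bond vectors, obtained from the frozen auxiliary operators of the supersymmetric Haldane–Shastry chain. We then prove that every matrix element of a local spin between eigenstates below the Mott gap equals its Haldane–Shastry value times an explicit product over the two motifs. This yields the dynamical spin structure factor in closed algebraic form for all $U>W$ and all frequencies $\omega<U-W$, extending the Haldane–Zirnbauer formula to finite repulsion. As an application, we show that the staggered structure factor of a chain of length $L$ is bounded in the metal, and grows as $\frac12(1-W^2/U^2)^{1/4}\ln L$ in the insulator.

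## 1. Introduction

Neutron scattering and quantum gas microscopy can now resolve the fractional excitations of one-dimensional Mott insulators [1, 2]. The central quantity in the former experiments is the dynamical spin structure factor $S(q,\omega)$. When the repulsion is infinite the electrons reduce to localized spins, and for the Haldane–Shastry (HS) chain [3] this function was found in elementary form by Haldane and Zirnbauer [4]. At finite repulsion, charge fluctuations deform the spinon continuum and remove part of its weight. These effects have been studied by field theory and numerically [5]. As far as we know, no closed formula for $S(q,\omega)$ is available for an interacting Hubbard chain at finite $U$.

The natural candidate is the $1/r$ Hubbard chain of Gebhard and Ruckenstein [6], which reduces to the HS chain at strong coupling. These authors conjectured its spectrum, which predicts a Mott transition at $U=W$ and has been tested numerically for up to 128 sites [7]. The limit $U=\infty$ was analyzed in Ref. [8], and a Yangian symmetry was found in Ref. [9]; see Ref. [10] for a review. The conjectured solution gives the thermodynamics and the time evolution of the double occupancy [11]. It does not say how a local spin acts on the eigenstates, so the spin dynamics has remained undetermined.

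Our approach comes from the work of Carrasco, Finkel, González-López and Rodríguez on the open supersymmetric HS chain [12]. They reduce the spin problem to an auxiliary scalar one, freeze the coordinates [13], and describe the result by words in bosonic and fermionic letters, called bond vectors. They account for the boundary by one additional box with a fixed content. A Hubbard site has two bosonic and two fermionic states, and we shall see that the corresponding bond vectors are well adapted to the model at every $U$. An additional fixed box will also appear, this time in the form factors.

The purpose of this paper is to determine the spin dynamics below the Mott gap. We express all spin form factors in this range through those of the HS chain, and deduce an explicit formula for $S(q,\omega)$. We need for this an operator version of the spectrum proposed in Ref. [6], and since we know of no published proof we derive it along the way. Our treatment of the form factors is inspired by the work of Baxter and of Iorgov et al. [17] on the superintegrable chiral Potts chain, where two commutation relations fix the matrix elements between Onsager sectors. Above the gap we obtain only a bound on the total weight.

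The plan is the following. Section 2 defines the model and states the results on the structure factor. We construct the bond vector basis in Section 3, and find the spectrum in Section 4. The form factors are computed in Section 5 and the structure factor in Section 6. Section 7 contains some examples, and Section 8 our conclusions.

## 2. The model

Consider electrons on a ring with $L=2p$ sites $z_j=e^{2\pi ij/L}$, and set
$$\hat c^\dagger_{m\sigma}=L^{-1/2}\sum_j z_j^m c^\dagger_{j\sigma},\qquad \epsilon_m=m-\tfrac12(L-1),\qquad 0\le m\le L-1 .$$
The Hamiltonian is
$$H=\frac WL\,T+UD,\qquad T=\sum_{m,\sigma}\epsilon_m\hat c^\dagger_{m\sigma}\hat c_{m\sigma}=\sum_{j\ne k,\sigma}t_{jk}c^\dagger_{j\sigma}c_{k\sigma},\qquad D=\sum_jn_{j\uparrow}n_{j\downarrow},\tag{2.1}$$
where $t_{jk}=z_k/(z_j-z_k)$, $W>0$ and $u:=U/W\ge0$. A gauge transformation, which leaves the spins $S_j^a$ unchanged, turns $t_{jk}$ into the usual amplitude $-i(-1)^{j-k}/[2\sin(\pi(j-k)/L)]$.

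We shall see that for $U\neq W$ the ground state $\Psi$ with $L$ electrons is unique. Denote its energy by $\mathcal E_0$. For $q=2\pi n/L$ with $0\le n<L$ let $S_q^+=L^{-1/2}\sum_je^{iqj}S_j^+$, and define
$$S_L(q,\omega)=\sum_{\Psi'}|\langle\Psi'|S_q^+|\Psi\rangle|^2\,\delta(\omega-\mathcal E_{\Psi'}+\mathcal E_0),\qquad S_L(q)=\int S_L(q,\omega)\,d\omega ,$$
where $\Psi'$ runs over an orthonormal eigenbasis. We shall prove the following two statements.

**(R1)** *Let $U>W$. For every continuous function $f(q,\omega)$ with compact support in $\omega<U-W$,*
$$\lim_{L\to\infty}\frac1L\sum_q\int f\,S_L\,d\omega=\int f\,S\,\frac{dq\,d\omega}{2\pi},$$
*where*
$$S(q,\omega)=\frac{2U}{W^2}\,\frac{\big(1-\frac{k_1+k_2}{2u}\big)^{1/2}\big[\big(1-\frac{k_1}u\big)\big(1-\frac{k_2}u\big)\big]^{3/4}}{\sqrt{(1-k_1^2)(1-k_2^2)}}\tag{2.2}$$
*if the equations*
$$\omega=\frac{W^2}{8U}\,(2-k_1^2-k_2^2),\qquad q=\pi+\frac\pi2(k_1+k_2)+\frac{2\pi\omega}W\tag{2.3}$$
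*have a solution with $-1<k_1<k_2<1$, and $S(q,\omega)=0$ otherwise.*

**(R2)** *For fixed $U>W$,*
$$S_L(\pi)=\frac12\Big(1-\frac{W^2}{U^2}\Big)^{1/4}\ln L+O(1).\tag{2.4}$$
*For $0\le U<W$ one has $S_L(q)\le 2W/(W-U)$ for all $q$ and $L$.*

**Remark 1.** Equations (2.3) determine $k_1+k_2$ and $k_1^2+k_2^2$, so their solution is unique. The continuum extends up to $\omega=W^2/4U$, and lies entirely below the gap when $U>(1+\sqrt2)W/2$. By (R2), the logarithmic divergence that signals antiferromagnetic quasi-order sets in exactly at the Mott transition.

## 3. Bond vectors

### 3.1. Auxiliary operators

Let $\mathcal M$ be the space of functions $f(x_1,\dots,x_L)$ on the $L!$ orderings of $(z_1,\dots,z_L)$, with the counting measure. Let $K_{jk}$ exchange $x_j$ and $x_k$, write $K_j=K_{j,j+1}$, and put $(Cf)(x_1,\dots,x_L)=f(x_2,\dots,x_L,x_1)$. Define
$$d_j=\sum_{k\ne j}\tau_{jk}K_{jk}+\sum_{k<j}K_{jk},\qquad \tau_{jk}=\frac{x_k}{x_j-x_k}.$$
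These are the Dunkl–Cherednik operators of the Sutherland model [14], with the coordinates frozen at equilibrium and the derivatives dropped. Since $\bar\tau_{jk}=\tau_{kj}=-1-\tau_{jk}$, they are Hermitian and satisfy
$$d_{j+1}K_j-K_jd_j=1,\qquad [K_j,d_k]=0\ \ (k\ne j,j+1),\qquad \sum_{j\le n}d_j=\sum_{j\le n<k}\tau_{jk}K_{jk}.\tag{3.1}$$
Moreover, $\Pi=x_1^{-1}C$ obeys $\Pi d_j\Pi^{-1}=d_{j+1}$, with $d_{L+1}=d_1$. Indeed, $Cd_jC^{-1}$ and $x_1d_{j+1}x_1^{-1}$ both equal $d_{j+1}-K_{1,j+1}$ for $j<L$, and $d_1+\sum_{k>1}K_{1k}$ for $j=L$.

Set $\kappa_r=r-(L+1)/2$. We claim that $\mathcal M$ has an orthonormal basis $\xi_v$, indexed by the permutations $v$ of $1,\dots,L$, with $d_j\xi_v=\kappa_{v(j)}\xi_v$. We use the standard intertwiner argument [15].

The constant function provides $\xi_{\rm id}$. Given $\xi_v$, the operator $\Pi$ produces an eigenvector with $v$ rotated. Furthermore, (3.1) and the unitarity of $K_j$ give
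$$K_j\xi_v=\delta^{-1}\xi_v+b\,\xi_{v'},\qquad \delta=v(j+1)-v(j),\qquad |b|^2=1-\delta^{-2},\tag{3.2}$$
where $v'$ is $v$ with its entries $j$ and $j+1$ exchanged.

We can therefore regard $v$ as an arrangement on a circle, and exchange any two neighbors whose values are not consecutive. The value $L$ is blocked only by $L-1$, so it can be moved to any place. It can thus be kept out of the way of any move of the other values, and by induction on $L$ all arrangements are reached. This gives $L!$ orthogonal eigenvectors, as claimed.

### 3.2. Construction of the basis

We label the states of the site $z_j$ by the letters $1,2,3,4$, created by
$$\phi^1(z_j)=c^\dagger_{j\uparrow},\qquad\phi^2(z_j)=c^\dagger_{j\downarrow},\qquad\phi^3(z_j)=1,\qquad\phi^4(z_j)=z_j^{-1}c^\dagger_{j\uparrow}c^\dagger_{j\downarrow}.$$
The letters $1,2$ are fermionic and $3,4$ bosonic. Let $X_j^{ab}$ be the Hubbard operator changing $b$ into $a$ at the site $j$, so that
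$$c^\dagger_{j\uparrow}=X_j^{13}+z_jX_j^{42},\qquad c^\dagger_{j\downarrow}=X_j^{23}-z_jX_j^{41}.\tag{3.3}$$
For $a<b$ put $Y^{ab}=\pm\sum_{j\ne k}t_{jk}X_j^{ab}X_k^{ba}$, with the minus sign only for $Y^{12}$. Define
$$\Lambda_a=\sum_{b>a}Y^{ab}-\sum_{b<a}Y^{ba},\qquad E_a=\sum_jX_j^{a,a+1}\ \ (a\le3),\qquad E_4=\sum_jz_jX_j^{41}.$$
We shall show that the Fock space has an orthonormal basis $|w\rangle$, labeled by the *bond vectors* $w\in\{1,2,3,4\}^L$, with the following properties.

**(B1)** *In the state $|w\rangle$, the number of sites in state $a$ is the number of letters $a$ in $w$. Moreover, $\Lambda_a|w\rangle=\sum_{r:\,w_r=a}\kappa_r\,|w\rangle$.*

**(B2)** *The operator $E_a$ only connects $w$ to words obtained by changing one letter $a+1$ into $a$ (one letter $1$ into $4$ if $a=4$). If this letter is at position $r$, the matrix element of $E_1$ is nonzero if and only if $w_{r-1}\ne1$ and $w_{r+1}\ne2$. That of $E_3$ is nonzero if and only if $w_{r-1}\ne4$ and $w_{r+1}\ne3$.*

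Conditions on $w_0$ or $w_{L+1}$ are vacuous. Note that a position $r$ in $w$ is a rapidity, not a lattice site. The basis is of Gelfand–Tsetlin type [15].

Fix $\mathbf n=(n_1,\dots,n_4)$ with sum $L$. Split $\{1,\dots,L\}$ into consecutive blocks $I_a$ of sizes $n_a$, and let $a_j=a$ for $j\in I_a$. The map
$$\Phi_{\mathbf n}f=\sum_xf(x)\,\phi^{a_1}(x_1)\cdots\phi^{a_L}(x_L)|{\rm vac}\rangle$$
sends $\mathcal M$ onto the space $\mathcal H_{\mathbf n}$ of states with $n_a$ sites in state $a$. If $j,j+1$ lie in one block then $\Phi_{\mathbf n}K_j=\chi\Phi_{\mathbf n}$, where $\chi=1$ for bosonic and $\chi=-1$ for fermionic blocks. Consequently $\Phi_{\mathbf n}^\dagger\Phi_{\mathbf n}$ is a multiple of the corresponding (anti)symmetrizer. Since $Y^{ab}$ exchanges the sites of a factor $\phi^a$ and a factor $\phi^b$, we have $Y^{ab}\Phi_{\mathbf n}=\Phi_{\mathbf n}\sum_{j\in I_a,k\in I_b}\tau_{jk}K_{jk}$. By (3.1),
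$$\Lambda_a\Phi_{\mathbf n}=\Phi_{\mathbf n}\sum_{j\in I_a}d_j .\tag{3.4}$$

To a permutation $v$ we associate the word $w$ with $w_{v(j)}=a_j$. Let $\mathcal M_w$ be the span of the $\xi_v$ with a given word. We call $v$ *allowed* if, whenever the values $r$ and $r+1$ lie in one block, $r$ precedes $r+1$ if the block is bosonic and follows it if the block is fermionic.

Apply $\Phi_{\mathbf n}$ to (3.2), with $j,j+1$ in one block. If $|\delta|\ge2$, then $\Phi_{\mathbf n}\xi_v$ and $\Phi_{\mathbf n}\xi_{v'}$ are nonzero multiples of each other. If $\delta=-\chi$, then $\Phi_{\mathbf n}\xi_v=0$. Now sort the bosonic blocks of $v$ increasingly and the fermionic ones decreasingly, by exchanges of neighbors, and call the result $v_w$. The case $\delta=-\chi$ is met exactly when $v$ is not allowed. Thus $\Phi_{\mathbf n}\xi_v$ is a nonzero multiple of $\Phi_{\mathbf n}\xi_{v_w}$ for allowed $v$, and vanishes otherwise.

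The vectors $\Phi_{\mathbf n}\xi_{v_w}$ therefore span $\mathcal H_{\mathbf n}$. Their number is $\dim\mathcal H_{\mathbf n}$, so they form a basis. They are orthogonal, because $\Phi_{\mathbf n}^\dagger\Phi_{\mathbf n}$ preserves each $\mathcal M_w$. Normalizing them defines $|w\rangle$, and (B1) follows from (3.4).

To prove (B2), let $\psi_w=\Phi_{\mathbf n}^\dagger|w\rangle\in\mathcal M_w$. This vector is (anti)symmetric in each block, it has a component along $\xi_v$ exactly for the allowed $v$, and $\Phi_{\mathbf n}\psi_w$ is a nonzero multiple of $|w\rangle$. By its symmetry,
$$E_a\Phi_{\mathbf n}\psi_w=\pm n_{a+1}\Phi_{\mathbf n'}\psi_w\quad(a\le3),\qquad E_4\Phi_{\mathbf n}\psi_w=n_1\Phi_{\mathbf n'}\Pi^{-1}\psi_w .$$
In the first case the first place $j_0$ of $I_{a+1}$ has been transferred to $I_a$. In the second, the first place of $I_1$ has been rotated to the end of $I_4$. In both cases exactly one letter of the word of each $\xi_v$ changes.

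For $a\le3$ we see that $\langle w'|E_a|w\rangle$ is a nonzero multiple of $\langle\psi_{w'},\psi_w\rangle$. The projections of these two vectors onto $\mathcal M_w\cap\mathcal M_{w'}$ are (anti)symmetric in each block with $j_0$ removed. By the sorting argument, such vectors form a space of dimension at most one. Hence the matrix element is nonzero if and only if both projections are nonzero.

This means that $r$ can be placed first in $I_{a+1}$ in an allowed permutation for $w$, and last in $I_a$ in an allowed permutation for $w'$. For $a=1$ these conditions read $w_{r+1}\ne2$ and $w_{r-1}\ne1$. For $a=3$ they read $w_{r-1}\ne4$ and $w_{r+1}\ne3$. This proves (B2).

## 4. Spectrum

### 4.1. Boxes and motifs

We say that $w$ has a *box* at $r$ if $w_rw_{r+1}$ is $12$ or $43$. Boxes cannot overlap, and the set $R$ of their positions is the *motif* of $w$. A *class* is the set of all words with given unboxed letters at given positions. Its members have the same motif, and each of their boxes can be filled independently with $|0\rangle:=12$ or $|1\rangle:=43$. A class thus spans a space $\bigotimes_{r\in R}\mathbb C^2$.

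**(S)** *With suitable phases of the vectors $|w\rangle$, the span of each class is invariant under $T$ and $D$, and on it*
$$T=\sum_s\kappa_s+\sum_{r\in R}\begin{pmatrix}2r-L&\sqrt{r(L-r)}\\ \sqrt{r(L-r)}&0\end{pmatrix}_r,\qquad D=m_4+\sum_{r\in R}\begin{pmatrix}0&0\\0&1\end{pmatrix}_r .\tag{4.1}$$
*Here $s$ runs over the positions of the unboxed fermionic letters, and $m_4$ is the number of unboxed letters $4$.*

Let us introduce the notation
$$y_r=\frac{2r}L-1,\qquad \rho(y)=\sqrt{1+u^2-2uy},\qquad e(y)=\tfrac12\big(y+u-\rho(y)\big),$$
and write $\rho_r=\rho(y_r)$, $e_r=e(y_r)$. By (S), the box at $r$ contributes $e_r$ or $e_r+\rho_r$ to $H/W$, and $r-L$ or $r$ to $T$. This is the structure proposed in Ref. [6]. We prove it in four steps.

*i) Two conserved operators.* Write $T=T_0+T_++T_-$, where $T_0$ commutes with $D$ and $T_\pm$ changes it by $\pm1$. From (3.3) and $t_{jk}z_j/z_k=-t_{kj}$ we obtain
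$$Y^{13}=\sum t_{jk}(1-n_{j\downarrow})(1-n_{k\downarrow})c^\dagger_{j\uparrow}c_{k\uparrow},\qquad Y^{24}=\sum t_{jk}n_{j\downarrow}n_{k\downarrow}c^\dagger_{j\uparrow}c_{k\uparrow},$$
and the same expressions with the spins exchanged for $Y^{23}$ and $Y^{14}$. Hence $T_0=\Lambda_1+\Lambda_2$, which by (B1) is the diagonal part of (4.1). Similarly,
$$Y^{12}=\sum t_{jk}c^\dagger_{j\uparrow}c_{k\uparrow}c^\dagger_{k\downarrow}c_{j\downarrow},\qquad Y^{34}=-\sum t_{jk}c^\dagger_{j\uparrow}c_{k\uparrow}c^\dagger_{j\downarrow}c_{k\downarrow}.$$
For a function $g$ of four momenta put
$$Q(g)=\frac1L\sum_{a+c\equiv b+d\ ({\rm mod}\,L)}g\;\hat c^\dagger_{a\uparrow}\hat c_{b\uparrow}\hat c^\dagger_{c\downarrow}\hat c_{d\downarrow},$$
and let $[\,\cdot\,]$ denote the residue in $\{0,\dots,L-1\}$. Then $D=Q(1)$, $Y^{12}=Q(\epsilon_{[a-d]})$ and $Y^{34}=-Q(\epsilon_{[a+c]})$. If $T_\sigma$ is the kinetic energy of the electrons of spin $\sigma$, we also have $Y^{13}-Y^{24}=T_\uparrow-Q(\epsilon_a+\epsilon_b)$ and $Y^{23}-Y^{14}=T_\downarrow-Q(\epsilon_c+\epsilon_d)$. Therefore
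$$\begin{aligned}J&:=\Lambda_1-\Lambda_2-D=T_\uparrow-T_\downarrow+Q(2\epsilon_{[a-d]}-\epsilon_a-\epsilon_b+\epsilon_c+\epsilon_d-1),\\ J'&:=\Lambda_3-\Lambda_4-D=-T+Q(\epsilon_a+\epsilon_b+\epsilon_c+\epsilon_d-2\epsilon_{[a+c]}-1).\end{aligned}$$
The only terms of $Q(g)$ that change $T$ are those with $a+c-b-d=\pm L$. For these, $2[a-d]=a+b-c-d+L$ and $2[a+c]=a+b+c+d-L$, so that both arguments of $Q$ vanish. Thus $J$ and $J'$ commute with $T$. They are essentially the Yangian generators of Ref. [9].

*ii) The classes are invariant.* The operators $E_1=\sum_jS_j^+$ and $E_3=\sum_m\hat c_{L-1-m,\downarrow}\hat c_{m\uparrow}$ commute with $T$. Let $E_{a,r}$ be the part of $E_a$ that changes the letter at position $r$. By (B1),
$$[J,E_{1,r}]=2\kappa_rE_{1,r},\qquad [J',E_{3,r}]=(2\kappa_r+1)E_{3,r}.$$
The eigenvalues are distinct for distinct $r$, so each $E_{1,r}$ and $E_{3,r}$ commutes with $T$.

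By (B2), $w$ has an unboxed $2$ at $r$ if and only if $E_{1,r}E_{1,r+1}\cdots E_{1,s}|w\rangle\ne0$ for some $s\ge r$. (Take for $s$ the end of the run of $2$'s starting at $r$.) These products send distinct words to multiples of distinct words. Their joint kernel is therefore spanned by the words with no unboxed $2$ at $r$, and it is invariant under the Hermitian operator $T$. The products $E^\dagger_{1,r}E^\dagger_{1,r-1}\cdots E^\dagger_{1,s}$ with $s\le r$ detect an unboxed $1$ in the same way. The letters $3$ and $4$ are treated likewise, with $E_3^\dagger$ in place of $E_1$. Hence $T$ preserves the span of each class.

*iii) $T_+$ changes a single box.* Define the distance between two words as the number of positions where one has a fermionic letter and the other a bosonic one. By ii), $T_+=T'+T''$, where $T'$ changes one box from $12$ to $43$, and $T''$ connects words at distance at least $6$.

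By (3.3), $E_2-E_4=\sqrt L\,\hat c^\dagger_{0\downarrow}$, so that $[T,E_2-E_4]=\epsilon_0(E_2-E_4)$. Separating the terms according to their change of $D$, we find
$$[T_+,E_4]=0,\qquad[T_+,E_2^\dagger]=0,\qquad[T_+,E_2]=[T_0,E_4]-\epsilon_0E_4 .$$
Likewise, $T_+$ commutes with $E_1$, $E_3$ and their adjoints.

Let $G$ be $E_4$, or one of $E_1,E_2,E_3$ and their adjoints. By (B2), $[T_+,G]$ and $[T',G]$ only connect words at distance at most $3$, whereas $[T'',G]$ only connects words at distance at least $5$. Hence $[T'',G]=0$.

The graded bracket of $\sum_jz_j^nX_j^{ab}$ and $\sum_jz_j^{n'}X_j^{bc}$ is $\sum_jz_j^{n+n'}X_j^{ac}$ for distinct $a,b,c$. The operators $G$ therefore generate all these sums with $n\ge0$, and so every $X_j^{ab}$ with $a\ne b$. It follows that $T''$ is a scalar. Since it raises $D$, it vanishes.

*iv) The matrix elements.* Write $T_+=\sum_rT_r$, where $T_r$ changes the box at $r$. Then $T_r^2=0$ and $[T_0,T_r]=(L-2r)T_r$. As $D=Q(1)$ changes $T$ by $0$ or $\pm L$, we have the Dolan–Grady relation [16]
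$$[T,[T,[T,D]]]=L^2[T,D].$$
With $\partial=[T_0,\,\cdot\,]$, its components changing $D$ by $2$, $0$ and $1$ are
$$[T_+,\partial T_+]=0,\qquad\partial[T_+,T_-]=0,\qquad 2\big[[T_+,T_-],T_+\big]=(L^2-\partial^2)T_+ .$$
Different pairs of boxes connect different pairs of words. The first two relations thus give $[T_r,T_s]=[T_r,T_s^\dagger]=0$ for $r\ne s$. The third then gives $T_rT_r^\dagger T_r=r(L-r)T_r$.

Each of the $4^{L-2}$ possible matrix elements of $T_r$ therefore has squared modulus $0$ or $r(L-r)$. On the other hand, in the occupation number basis we find
$$\operatorname{tr}T_-T_+=2\cdot4^{L-2}\sum_{j\ne k}|t_{jk}|^2=2\cdot4^{L-2}\sum_m\epsilon_m^2=4^{L-2}\sum_rr(L-r).$$
Hence none of these matrix elements vanishes. In each class we fix the phases by applying the commuting operators $T_r/\sqrt{r(L-r)}$ to the word whose boxes all contain $12$. This proves (S).

### 4.2. The Mott gap

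For $w\in\{1,2\}^L$, let $|w;U\rangle$ be the eigenstate in the class of $w$ with every box in its lower level, normalized so that $\langle w|w;U\rangle>0$. We call these $2^L$ eigenstates *spin states*. They tend to $|w\rangle$ as $U\to\infty$. Let $w^\circ=1212\cdots12$, and for the moment let $\mathcal E_0$ denote the energy of $|w^\circ;U\rangle$.

Consider any eigenstate with $L$ electrons. It has as many unboxed $3$'s as $4$'s, so we may assign the energy $U/2$ to each of them. The positions of the unboxed letters are alternately odd and even, and we group them into consecutive pairs $s<s'$ with $s$ odd. Relative to $w^\circ$, such a pair removes the odd boxes and inserts the even boxes in the range $s\le r<s'$. With $\nu_r=(-1)^{r+1}$, any sequence $f_r$ satisfies
$$\sum_{r=s}^{s'-1}\nu_rf_r=\tfrac12(f_{s-1}+f_{s'})-\tfrac12\sum_{\substack{s\le r<s'\\ r\ {\rm odd}}}(f_{r-1}-2f_r+f_{r+1}).\tag{4.2}$$

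To an unboxed letter at $s$ we assign $y=y_{s-1}$ if $s$ is odd and $y=y_s$ if $s$ is even. Then $\kappa_s/L=y/2+\nu_s/2L$, and the signs $\nu_s$ of all unboxed letters add up to zero. Since $e$ is convex, (S) and (4.2) yield
$$\frac{\mathcal E-\mathcal E_0}W\ \ge\ \frac12\sum_{\rm fermionic}\big(y-e(y)\big)+\frac12\sum_{\rm bosonic}\Big(u-e(y)-\frac{\nu_s}L\Big)+\sum_{\rm upper}\rho_r .\tag{4.3}$$
The first two sums run over the unboxed letters, and the last over the boxes in the upper level. Equality holds for $u=0$. For $u>0$ the inequality is strict if there are unboxed letters, and for fixed $u>1$ the two sides differ by $O(1/L)$ per pair. Note also that $1-y\ge4/L$ whenever $\nu_s=1$.

Let $u>1$. Then $y\ge e(y)$ and $\rho_r>u-1$. From $e(1)=1$ and $e'\ge\frac12$ we get $u-e(y)-\nu_s/L>u-1$. Hence:

**(G1)** *For $U>W$ the state $\Psi=|w^\circ;U\rangle$ is the unique ground state with $L$ electrons. Every eigenstate (4.1) with $L$ electrons that is not a spin state has $\mathcal E-\mathcal E_0>U-W$.*

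Let now $0\le u<1$. Comparing the concave functions $y-e$ and $u-e$ with their chords on $[-1,1]$, we obtain
$$y-e\ge(1-u)\frac{1+y}2,\qquad u-e\ge(1+u)\frac{1-y}2 .$$
In addition, $\rho_r\ge1-u$. Each term in (4.3) is thus at least $1-u$ times its value at $u=0$.

At $u=0$ the state $|w^\circ;0\rangle$ has $T=-p^2$, so it is the Fermi sea, which is the unique ground state. The value of $T$ modulo $L$ is constant on each class, and $S_q^+$ shifts it by $n$. Hence:

**(G2)** *For $0\le U<W$ the state $\Psi=|w^\circ;U\rangle$ is again the unique ground state with $L$ electrons. The eigenstates contributing to $S_L(2\pi n/L,\omega)$ have $\omega\ge(W-U)\,n/L$.*

## 5. Form factors

We now come to our basic result. Let $\gamma(y)=\rho(y)+u-y$ and $\gamma_r=\gamma(y_r)$.

**(R3)** *Let $U>W$, and let $w,w'\in\{1,2\}^L$ have motifs $R,R'$ with $|R|\ge|R'|$. If $|R|\ge|R'|+2$, then $\langle w';U|S_j^a|w;U\rangle=\langle w'|S_j^a|w\rangle=0$.*

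*Otherwise put $A=R\setminus R'$ and $B=R'\setminus R$. If $|R|=|R'|$, add to $A$ one extra box, at $r=0$ if $\sum_Rr\ge\sum_{R'}r$ and at $r=L$ if not. Then*
$$\langle w';U|S_j^a|w;U\rangle=\sqrt Z\;\langle w'|S_j^a|w\rangle,\qquad Z=\prod_{r\in A\cup B}\gamma_r^{\,\nu_r}\prod_{r,r'\in A\cup B}(\rho_r+\rho_{r'})^{-\nu_r\nu_{r'}},\tag{5.1}$$
*where $\nu_r=1$ on $A$ and $\nu_r=-1$ on $B$. The last product runs over all ordered pairs, including $r=r'$.*

The case $|R|<|R'|$ follows by taking adjoints. The vectors $|w\rangle$ are the eigenstates of the HS chain (see Section 6.1). By (G1), Eq. (5.1) thus reduces every spin matrix element below the Mott gap to one of the HS chain, for any length and magnetization.

### 5.1. Multiaffine polynomials

Let $F\ne0$ be a homogeneous polynomial of degree $d$ in $n$ variables, affine in each of them. For a point $\eta$ write $F(\zeta+t\eta)=\sum_kt^kF_k(\zeta)$, where $F_k$ is homogeneous of degree $d-k$. Setting $t=1$ shows the following.

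**(P1)** *The order of vanishing of $F$ at $\eta$ is at most $d$. It equals $d$ if and only if $F$ is invariant under translations along $\eta$. It is at least $d-1$ if and only if $F(\zeta+t\eta)$ is affine in $t$.*

The polynomial $F^*=\zeta_1\cdots\zeta_nF(1/\zeta_1,\dots,1/\zeta_n)$ is multiaffine and homogeneous of degree $n-d$. If no coordinate of $\eta$ vanishes, its order at $1/\eta$ equals that of $F$ at $\eta$. This order is then also at most $n-d$.

**(P2)** *Let $n=2d+1$, and let $F$ be invariant under translations along $\mathbf 1=(1,\dots,1)$ and $\mathbf y=(y_1,\dots,y_n)$, where no value occurs more than twice in $\mathbf y$. Then $F$ is a constant times*
$$\prod_{i<k,\ y_i=y_k}(\zeta_i-\zeta_k)\cdot\det\big(1,y_i,\dots,y_i^m,\ \zeta_i,\zeta_iy_i,\dots,\zeta_iy_i^{m-1}\big),\tag{5.2}$$
*where the rows of the determinant correspond to the $2m+1$ unrepeated values.*

Suppose first that $y_{n-1}=y_n$. The restriction of $F$ to $\zeta_{n-1}=\zeta_n=0$ is a polynomial of degree $d$ in $2d-1$ variables. It is invariant along the vector with nonzero coordinates $y_i-y_n$. If it were nonzero it would have order $d$ at this point, exceeding the bound $d-1$. So it vanishes, and by invariance along $\mathbf 1$ the polynomial $F$ vanishes on $\zeta_{n-1}=\zeta_n$. Thus $F=(\zeta_{n-1}-\zeta_n)F_1$, where $F_1$ satisfies the same hypotheses in the remaining variables.

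We may therefore assume that the $y_i$ are distinct. The determinant is then nonzero and has the required properties. It remains to show that the space of solutions has dimension at most one, which is clear for $d=0$.

By invariance, $F$ is determined by its restriction $G$ to $\zeta_{n-1}=\zeta_n=0$. Moreover,
$$G\big(\zeta+t(\mathbf y-y_n\mathbf 1)\big)=F\big(\zeta,\,t(y_n-y_{n-1}),\,0\big)$$
is affine in $t$, and the same holds with $y_{n-1}$ and $y_n$ exchanged. By (P1), the polynomial $G^*$ of degree $d-1$ is invariant along the vectors with coordinates $1/(y_i-y_n)$ and $1/(y_i-y_{n-1})$. After a rescaling of the variables these become $\mathbf 1$ and a vector with distinct coordinates $(y_i-y_n)/(y_i-y_{n-1})$. Induction on $d$ completes the proof of (P2).

**Remark 2.** For distinct $y_i$, (P2) is a form of the known uniqueness of the level-one $\mathfrak{sl}_2$ conformal block [18].

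### 5.2. Proof of the product formula

For a box at $r$ put $\sigma_r=\sqrt{1-y_r^2}$, and define
$$\alpha_r(\zeta)=\sigma_r|0\rangle+\zeta|1\rangle,\qquad\beta_r(\zeta)=\zeta\langle0|-\sigma_r\langle1| .$$
By (4.1), the lower and upper eigenvectors of the box are $\alpha_r(u-y_r\mp\rho_r)$. Since $\beta_r(\zeta)\alpha_r(\zeta)=0$, the lower and upper eigenbras are $\beta_r(u-y_r\pm\rho_r)$. From $\rho_r^2=\sigma_r^2+(u-y_r)^2$, the squared norms of the lower ket and bra are
$$\|\alpha_r\|^2=2\rho_r\sigma_r^2/\gamma_r,\qquad\|\beta_r\|^2=2\rho_r\gamma_r .\tag{5.3}$$

Using the classes of $w'$ and $w$, define the multiaffine polynomial
$$F=\Big(\bigotimes_{r\in R'}\beta_r(\zeta'_r)\Big)\,S_j^a\,\Big(\bigotimes_{r\in R}\alpha_r(\zeta_r)\Big)$$
in $n=|R|+|R'|$ variables. We may assume that $F\ne0$. Since $S_j^a$ commutes with $D$, the polynomial $F$ is homogeneous of degree $d=|R'|$.

We next use the fact that $S_j^a$ is a one-body operator, so that it changes $T$ by less than $L$. Let $\mathbf y$ list the values $y_r$ of all $n$ variables, and put $\zeta^\pm=\pm\mathbf 1-\mathbf y$. Evaluate $F$ with $\ell$ variables at their values in $\zeta^-$ and the others at their values in $\zeta^+$. By the above formulas with $u=0$, the result is a matrix element between eigenvectors of $T$.

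On a class without bosonic unboxed letters, (4.1) shows that $T$ equals $-\sum_Rr$ plus $L$ times the number of upper boxes. The eigenvalue of the bra thus exceeds that of the ket by
$$\Delta+L(\ell-|R|),\qquad\Delta=\sum_Rr-\sum_{R'}r .\tag{5.4}$$
The value of $F$ vanishes unless this number lies in $(-L,L)$, which confines $\ell$ to two consecutive values $\ell_0,\ell_0+1$. By multiaffine interpolation, $F$ has order at least $\ell_0$ at $\zeta^+$ and at least $n-\ell_0-1$ at $\zeta^-$. The two orders add up to at least $n-1$.

By (P1) we must have $n-1\le2d$, that is, $|R|\le|R'|+1$. This proves the first assertion of (R3). If $|R|=|R'|+1$, both orders equal $d$. Then $F$ is invariant along $\zeta^+$ and $\zeta^-$, and (P2) applies.

Suppose now that $|R|=|R'|$. If $\Delta<0$, then (5.4) forces $\ell\ge d$. Hence $F$ has order $d$ at $\zeta^+$ and at least $d-1$ at $\zeta^-$. By (P1),
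$$\hat F(\zeta,\zeta_*)=F\big(\zeta+\tfrac12\zeta_*\zeta^-\big)$$
is multiaffine. It satisfies the hypotheses of (P2) if the new variable is assigned the value $y_*=1$, corresponding to $r=L$. If $\Delta\ge0$, then $\ell\le d$, and we use instead $\hat F=F(\zeta-\frac12\zeta_*\zeta^+)$ with $y_*=-1$, corresponding to $r=0$.

In both cases we recover $F$ at $\zeta_*=0$. As $u>1$, we have $\rho(y_*)=u-y_*$, and hence $0=u-y_*-\rho(y_*)$. The new variable therefore behaves as an extra box of the ket in its lower level.

In all cases, then, $F$ is given by (5.2), with one linear factor for each $r\in R\cap R'$ and rows indexed by $A\cup B$. Here $|A|=m+1$ and $|B|=m$.

The matrix element $\langle w'|S_j^a|w\rangle$ is the coefficient of $\prod\zeta'_r$ at $\zeta_r=0$, divided by $\prod_R\sigma_r$. The matrix element $\langle w';U|S_j^a|w;U\rangle$ is the value at $\zeta_r=u-y_r-\rho_r$, $\zeta'_r=u-y_r+\rho_r$, divided by the norms (5.3). A common box contributes the same factor $\pm1/\sigma_r$ to both, and drops out of their ratio.

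Let $V$ denote a Vandermonde determinant. In the first case the determinant in (5.2) contributes $\pm V(y_A)V(y_B)$. In the second, by translation invariance, we may evaluate it at $\zeta_r=-\nu_r\rho_r$. Since $y_r=(1+u^2-\zeta_r^2)/2u$, column operations reduce it to
$$\pm(2u)^{-m^2}\,V(\rho_A)V(\rho_B)\prod_{r\in A,\,r'\in B}(\rho_r+\rho_{r'}).$$
We also have $V(y_A)V(y_B)=\pm(2u)^{-m^2}V(\rho_A^2)V(\rho_B^2)$. The ratio of the two determinants is therefore $\pm\prod_{r<r'}(\rho_r+\rho_{r'})^{-\nu_r\nu_{r'}}$.

Finally, by (5.3) the norms contribute a factor $(\gamma_r^{\nu_r}/2\rho_r)^{1/2}$ for each $r\in A\cup B$. This remains true for the extra box, since there $\gamma_r=2\rho_r$. We have obtained (5.1) up to a sign. The sign is positive for large $U$, and hence for all $U>W$ by continuity. This proves (R3).

**Remark 3.** When $|R|=|R'|+1$ no extra box is needed, and the proof applies to all $U>0$. By continuity, (5.1) then also holds at $U=0$.

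## 6. Structure factor

### 6.1. Review of the Haldane–Shastry case

On the singly occupied states we have
$$T_-T_+=\frac12\sum_{j<k}\frac{1-P_{jk}}{\sin^2(\pi(j-k)/L)},\tag{6.1}$$
where $P_{jk}$ exchanges two spins. This is the HS Hamiltonian. By (S), its eigenvalue on $|w\rangle$ is $\sum_Rr(L-r)$. This equals the sum of $\varphi_s=\frac12(s-\frac12)(L-s+\frac12)+\frac18>0$ over the boxed positions $s$. In particular, the eigenvalue of $w^\circ$ is simple.

By (R3), $S_j^+|w^\circ\rangle$ only involves the words $w^{ab}$ with two unboxed letters $1$, at positions
$$s=2b+1,\qquad s'=2a+2,\qquad 0\le b\le a\le M:=p-1 .$$
By (5.4), the corresponding momentum transfer is $q=2\pi(a+b+1)/L$. The pair $(a,b)$ is determined by $q$ and $\varphi_s+\varphi_{s'}$, hence by the momentum and the HS energy.

The weights of these states are known [4, 21], and follow from two published results. First [14, 19], let $P_\lambda$ be the Jack polynomial with parameter $\alpha=1/2$ in the positions $x_1,\dots,x_N$ of the down spins. If $\lambda_1\le L-2N$, then $\prod_ix_i\,V(x)^2P_\lambda(x)$ is an eigenfunction of (6.1). Its eigenvalue is $\sum_i\mu_i(L-\mu_i)$, with $\mu_i=\lambda_i+2(N-i)+1$.

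Second [20, §VI.10], the $P_\lambda$ are orthogonal for the weight $|V(x)|^4$ on the torus, and $\prod_i(1-x_i)^2=\sum_\lambda c_\lambda P_\lambda$, with
$$c_\lambda=\prod_{(i,j)\in\lambda}\frac{\alpha(j-3)-i+1}{\alpha(\mathsf a+1)+\mathsf l},\qquad\frac{\|P_\lambda\|^2}{\|1\|^2}=\prod_{(i,j)\in\lambda}\frac{\alpha(\mathsf a+1)+\mathsf l}{\alpha\mathsf a+\mathsf l+1}\cdot\frac{N+\alpha(j-1)-i+1}{N+\alpha j-i}.$$
Here $\mathsf a$ and $\mathsf l$ are the arm and leg lengths of $(i,j)$, and $\|1\|^2=(2N)!/2^N$.

The case $N=p$, $\lambda=0$ gives $|w^\circ\rangle$. Applying $S_j^+$ sets one variable equal to $z_j$, which produces the factor $\prod_{i\le M}(x_i-z_j)^2$. Its expansion involves the partitions with two columns, of lengths $a\ge b$, and the term $(a,b)$ has the momentum and energy of $w^{ab}$. All wave functions have degree between $1$ and $L-1$ in each variable, so lattice sums equal torus integrals.

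The weights add up to $\langle S_j^-S_j^+\rangle=1/2$, while the norm formula for $N=M$ and $N=M+1$ gives $\sum_\lambda c_\lambda^2\|P_\lambda\|^2/\|1\|^2=L(L-1)/2$. Evaluating the products, we obtain
$$|\langle w^{ab}|S_j^+|w^\circ\rangle|^2=\frac{2(a-b)+1}L\,\frac{g_b\,g_{M-a}}{h_a\,h_{M-b}},\qquad g_m=4^{-m}\binom{2m}m,\quad h_m=(2m+1)g_m .\tag{6.2}$$

Put $y=y_{s-1}$ and $y'=y_{s'}$, and recall that $g_m\sim(\pi m)^{-1/2}$. The measure with weights (6.2) at the points $(y,y')$ converges, on compact subsets of the open triangle $-1<y<y'<1$, to
$$\frac18\,\frac{(y'-y)\,dy\,dy'}{\sqrt{(1-y^2)(1-y'^2)}} .\tag{6.3}$$
This measure also has mass $1/2$, so weak convergence holds on the closed triangle.

### 6.2. The Hubbard case

Let $U>W$. By (G1) and (R3), the only eigenstates contributing to $S_L(q,\omega)$ for $\omega\le U-W$ are among the $|w^{ab};U\rangle$. Their weights are those of (6.2) times $Z$, where $A$ and $B$ are the odd and the even integers in $[s,s')$.

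The functions $\ln\gamma(y)$ and $\ln(\rho(y)+\rho(y'))$ are smooth on $[-1,1]$ and $[-1,1]^2$. We can therefore apply (4.2) to the single sum in $\ln Z$, and to each variable of the double sum. Writing $\rho'=\rho(y')$ and $\gamma'=\gamma(y')$, we obtain
$$Z=\frac{(\gamma\gamma')^{1/2}}{(4\rho\rho')^{1/4}(\rho+\rho')^{1/2}}+O(1/L),\tag{6.4}$$
uniformly in $a$ and $b$. By (4.3) we also have, uniformly,
$$\omega=\frac W2\big(y-e(y)+y'-e(y')\big)+O(1/L),\qquad q=\pi+\frac\pi2(y+y').\tag{6.5}$$
The limiting spectral measure below the gap is thus the image under (6.5) of the product of (6.3) and (6.4).

To evaluate it, set $k=u-\rho(y)$, which maps $[-1,1]$ increasingly onto itself. Then
$$y=k+\frac{1-k^2}{2u},\qquad y-e(y)=\frac{1-k^2}{4u},\qquad1-y^2=\gamma\,\frac{1-k^2}{2u},\qquad dy=\frac\rho u\,dk .$$
If $k_1,k_2$ correspond to $y,y'$, Eqs. (6.5) become (2.3). Since $y'-y=(k_2-k_1)(\rho+\rho')/2u$, the measure becomes
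$$\frac18\,\frac{(k_2-k_1)\,dk_1dk_2}{\sqrt{(1-k_1^2)(1-k_2^2)}}\,\Big(\frac{\rho+\rho'}{2u}\Big)^{1/2}\Big(\frac{\rho\rho'}{u^2}\Big)^{3/4}.\tag{6.6}$$
Finally, $dq\,d\omega=(\pi W/8u)(k_2-k_1)\,dk_1dk_2$. This yields (2.2) and proves (R1).

For (R2) we need the usual first-moment bound. The operator $S_q^+=L^{-1/2}\sum_m\hat c^\dagger_{[m+n]\uparrow}\hat c_{m\downarrow}$ commutes with $D$. Of its terms, $L-n$ change $T$ by $n$, and the other $n$ change it by $n-L$. Hence
$$\int\omega\,S_L(q,\omega)\,d\omega\le\big\langle\Psi\big|\big[(S_q^+)^\dagger,[H,S_q^+]\big]\big|\Psi\big\rangle\le\frac{2Wn(L-n)}{L^2}.\tag{6.7}$$
For $U<W$ and $n\ne0$, combining (6.7) with (G2) gives $S_L(q)\le2W/(W-U)$. For $n=0$ the structure factor vanishes, since the unique ground state is a singlet.

For $U>W$, (6.7) and (G1) show that the states other than spin states contribute at most $W/[2(U-W)]$ to $S_L(\pi)$. The spin states with $q=\pi$ have $a+b=M$. By (6.2) they contribute
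$$\sum_{0\le b\le M/2}\big(2(M-2b)+1\big)\frac{g_b^2}{h_{M-b}^2}\,Z=\sum_{0\le b\le M/2}\frac{Z}{2(b+1)}\Big[1+O\Big(\frac1{b+1}+\frac{b+1}L\Big)\Big].$$
At $y=-1$, $y'=1$ we have $\rho=u+1$, $\rho'=u-1$, $\gamma=2\rho$ and $\gamma'=2\rho'$. Equation (6.4) therefore gives $Z=(1-u^{-2})^{1/4}+O((b+1)/L)$. Summing over $b$ yields (2.4), which completes the proof of (R2).

## 7. Examples

The following cases illustrate the formulas and provide independent checks. They are not used in the proofs.

### 7.1. Two sites

For $L=2$ we have $A=\{1\}$ and $B=\emptyset$, so that $Z=\frac12\big(1+u/\sqrt{1+u^2}\,\big)$. This is the probability of single occupancy in the ground state of the Hubbard dimer, as it must be.

### 7.2. Free electrons

By Remark 3 we may set $U=0$ in (5.1). Then $\rho_r=1$ and $Z=h_{M-b}/(Lg_{M-a})$. The state $(a,b)$ thus contributes $(2(a-b)+1)\,g_b/(Lh_a)$ to $S_L(q)$. For $n=1,2,3$ and $n\le p$, the contributions are
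$$\frac1L,\qquad\frac2L,\qquad\frac1L\Big(\frac83+\frac13\Big).$$
They reproduce the free electron value $S_L(2\pi n/L)=n/L$.

### 7.3. Strong coupling

As $u\to\infty$ with $U\omega/W^2$ fixed, the numerator of (2.2) tends to $1$, and we recover the result of Haldane and Zirnbauer [4]. Expanding (6.6), we find that the total two-spinon weight is
$$\frac12-\frac1{9u^2}+O(u^{-4}).$$
This agrees with second-order perturbation theory. Indeed, double occupancy reduces $\langle S_j^-S_j^+\rangle$ to $\frac12-\frac1{12u^2}$, and a weight $\frac1{36u^2}$ is transferred to the states with one doubly occupied site.

## 8. Conclusions and outlook

We have shown that the bond vectors of the $\mathrm{su}(2|2)$ Haldane–Shastry chain control the spin dynamics of the $1/r$ Hubbard chain at finite repulsion. Below the Mott gap, the only effect of charge fluctuations on a spin form factor is the product (5.1) over the boxes in which the two motifs differ. It follows that the ground state response in this range consists of two spinons only, and is given by the algebraic formula (2.2). The amplitude of the antiferromagnetic singularity vanishes at the Mott transition with exponent $1/4$.

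Several questions remain open. We have not determined the response above the gap, nor the behavior of $S_L(\pi)$ at $U=W$. The argument of Section 5 extends to classes with unboxed bosonic letters, but their form factors require normalizations that the HS chain does not provide. Since (R3) holds for all spin states, it can also be used to study the dynamics in a magnetic field, or at temperatures small compared with the gap. Finally, it would be interesting to find an open version of the model governed by the extended motifs of Ref. [12].
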